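# The cache-aided interference channel has K − Θ(1/μ) degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cache-aided interference channel, $M$ transmitters each store a fraction $\mu$ of a library and serve $K$ receivers. The best known schemes and converse differ by a factor of up to 2. We show that $\min\{K,\,M+1-\lceil 1/\mu\rceil\}$ degrees of freedom (DoF) are achievable. For $M=K$, the loss relative to full cooperation is therefore $\Theta(1/\mu)$, independently of $K$, whereas earlier schemes lose a constant fraction of $K$. For all $M\ge K$, the minimum cache size for interference-free delivery with per-file placement is exactly $1/(M-K+1)$. We also find the exact $K\times K$ tradeoff for $\mu\ge1/2$. Finally, we show that uncoded placement approaches one DoF per user when each bit is stored a large constant number of times.

## 1. Problem and results

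### 1.1 Model

We use the model of Maddah-Ali and Niesen [2], with $M,K\ge2$. Receiver $k$ observes
$$Y_k=\sum_{j=1}^M h_{kj}X_j+Z_k .$$
The matrix $H=(h_{kj})$ is complex and constant, the noises are independent $\mathcal{CN}(0,1)$, and each input has power at most $P$.

The library consists of $N\ge K$ independent uniform files $W_1,\dots,W_N$ of $F$ bits. Transmitter $j$ stores a function $S_j$ of the library, of size $\mu NF+o(F)$ bits, where $1/M\le\mu\le1$. **This placement depends on neither $H$ nor the demands.** Each receiver then requests a file. All nodes learn $H$ and the demands, and each transmitter encodes from its own cache over $T$ channel uses.

A normalized delivery time $\delta$ is *achievable* if there are placements, indexed by $P$ and $F$, with the following property. For almost every $H$ and all $P\ge P_0(H)$, every demand can be served with $T\le\delta F/\log P$ and with error probability vanishing as $F\to\infty$.

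We take the infimum of achievable $\delta$ over three classes of placements:

- $\delta_{\rm arb}(\mu)$: arbitrary placements.
- $\delta^*(\mu)$: *per-file* placements, which store a function of $\mu F+o(F)$ bits of each file separately. This is the class studied in [3, 4, 6].
- $\delta_{\rm unc}(\mu)$: *uncoded* placements, which are per-file placements that store raw bits.

Thus $\delta_{\rm arb}\le\delta^*\le\delta_{\rm unc}$. These functions are nonincreasing, and convex by memory sharing [2, 4]. Write $\mathrm{DoF}=K/\delta^*$ and $t=M\mu$.

### 1.2 Best previous results

Sengupta, Tandon and Simeone [3] proved
$$\delta^*(\mu)\ \ge\ \Lambda(\mu):=\max_{1\le\ell\le\min(M,K)}\Lambda_\ell(\mu),\qquad 
\Lambda_\ell(\mu)=\frac{K-(M-\ell)(K-\ell)\mu}{\ell}.\tag{1}$$

Achievable schemes appear in [2–8], some for time-varying channels. To my knowledge, the state of the art is as follows.

- The best general bound, due to Girgis, Ercetin, Nafie and ElBatt [8], is $\mathrm{DoF}\ge\min\{K,\,MK/(M+K-t)\}$ for integer $t$. It is improved at $t=K-1$ by [2, 6]. For $M=K$ it equals $K/(2-\mu)$, which is about $K/2$ for small $\mu$.
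- The best multiplicative gap is 2 [4, 6, 8].
- For $M\ge K$, interference-free delivery ($\delta^*=1$) was known for $\mu\ge K/M$ [5, 6].
- For $M=K$, the exact value was known at $\mu=1/K$ and for $\mu\ge1-1/K$ [2, 3, 6]. The $3\times3$ case on $(1/3,2/3)$ is posed as open in [3].

Reference [8] asks whether better placements or better converses are needed. It was unknown whether a large network with small caches has about $K/2$ or about $K$ DoF.

### 1.3 New results

**Theorem 1.** For every integer $1\le m\le M$,
$$\delta^*(1/m)\le \frac{K}{\min\{K,\,M+1-m\}}.$$

**Theorem 2.** Let $\mu'=\mu N/(N-K+1)$. Then $\delta_{\rm arb}(\mu)\ge\Lambda(\mu')$.

So (1) also holds for arbitrary placements in the limit of a large library. The same is then true of Theorems 3 and 4.

**Theorem 3.**

(a) If $M=K$, then
$$\frac1{4\mu}-\frac\mu4\ \le\ K-\mathrm{DoF}\ \le\ \Big\lceil\frac1\mu\Big\rceil-1 .$$

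(b) If $M\ge K$, then $\delta^*(\mu)=1$ if and only if $\mu\ge 1/(M-K+1)$. In contrast, $\delta_{\rm unc}(\mu)=1$ if and only if $\mu\ge K/M$.

(c) If $K=2$, then $\delta^*(\mu)=\max\{1,\,2-(M-1)\mu\}$ for all $M$ and $\mu$.

(d) The ratio $\delta^*/\Lambda$ is at most $t/(t-1)$ for $t>1$. It is always at most $(1+\sqrt5)/2$, and it is at most $3/2$ if $M\ge K$.

**Theorem 4.** If $M=K$, then $\delta^*(\mu)=(K-\mu)/(K-1)$ for $1/2\le\mu\le1$. If $M=K=3$, then also $\delta^*(\mu)=3-4\mu$ for $1/3\le\mu\le3/8$.

**Theorem 5.** Let $M=K$, and let $t\ge1$ be an integer with $K\ge8t^{3/2}$. Then
$$\delta_{\rm unc}(t/K)\le1+8/\sqrt t,$$
with each bit stored at no more than $t$ transmitters. For every $K\ge2$, storing each bit at no more than two transmitters gives $(3K-1)/(5K-1)$ DoF per user, which tends to $3/5$.

Theorems 3(a) and 5 settle the large-network question. As $M=K\to\infty$, with per-file or with uncoded placement, **the DoF per user tends to 1 if and only if $K\mu\to\infty$.**

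For the $50\times50$ example of [8], the sum DoF compare as follows.

| $\mu$ | Previous best | This paper | Converse (1) |
|---|---|---|---|
| 1/10 | 26.3 | 41 | 47.4 |
| 1/2 | 33.3 | 49.49 | 49.49 |

### 1.4 Ideas and related work

The scheme of Theorem 1 resembles one for the cognitive interference channel of Maamari, Tuninetti and Devroye [1]. In their symmetric deterministic channel, one cognitive transmitter sends the aggregate of the other inputs and thereby neutralizes the interference at all the other receivers.

For this purpose the helper needs only the aggregate, which is no larger than one stream. It is therefore cheap to cache. With generic gains, however, the required aggregates depend on a channel that is unknown at placement time. We store them as *formal polynomials*, and substitute the channel at delivery time.

Theorem 5 uses the other scheme of [1], successive pre-cancellation along cumulatively shared messages.

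Alignment on monomials is due to Cadambe and Jafar [9] and, for constant channels, Motahari et al. [10]. It was combined with zero-forcing in [2, 11]. The algebra behind Theorem 1 is a transposed analogue of the optimal repair of MDS codes by Cadambe et al. [12].

## 2. From polynomial identities to codes

Let $\mathbb F=\mathbb Q(H)$ be the field of rational functions in the indeterminates $h_{kj}$.

A **$(d,r,n)$-scheme**, with $n\ge2$, consists of matrices $C_j\in\mathbb Z^{r\times d}$ and row vectors $f_{jk}\in\mathbb F^r$. For blocks $w_1,\dots,w_K\in\mathbb Q^d$, put
$$x_j=\sum_k f_{jk}C_jw_k,\qquad y_k=\sum_j h_{kj}x_j\in\mathbb F .$$
For each $k$ we require that:

1. $y_k$ lies in a fixed $\mathbb Q$-subspace of $\mathbb F$ of dimension $n$;
2. the rational function $y_k$ determines $w_k$.

The matrix $C_j$ describes the cache. It depends on neither $k$ nor $H$.

**Lemma 1.** A $(d,r,n)$-scheme gives $\delta^*(\mu)\le n/d$ for all $\mu>r/d$. If every $C_j$ just selects coordinates, it gives $\delta_{\rm unc}(r/d)\le n/d$.

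*Proof.* We use Kleinbock's theorem [13] (see also [2, Theorem 2]) in the following form. Let $g_1,\dots,g_n\in\mathbb F$, with $n\ge2$, be linearly independent over $\mathbb Q$, and hence over $\mathbb C$. For almost every $H$ and every $\varepsilon>0$, there is $c>0$ such that
$$\Big|\sum_i q_ig_i(H)\Big|\ge c\,\|q\|_\infty^{-(n-2)/2-\varepsilon}\quad\text{for all } q\in\mathbb Z^n\setminus\{0\}.\tag{2}$$

Fix a small $\varepsilon>0$ and put $Q=\lfloor P^{1/(n+3\varepsilon)}\rfloor$. For large $Q$, the Gilbert–Varshamov bound gives length-$T$ codes over $\{0,\dots,Q-1\}$ that correct $\varepsilon T$ errors and carry $(1-3\varepsilon)\log Q$ bits per symbol.

Split each file into $d$ equal subfiles and encode each with such a code. At each time, a file then supplies a block $w\in\{0,\dots,Q-1\}^d$. Transmitter $j$ stores $C_jw$, which costs $r(\log Q+O(1))$ bits. If $C_j$ selects coordinates, it stores the corresponding raw subfiles instead.

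In delivery, transmitter $j$ sends $\gamma x_j(H)$. Here $\gamma=c_1(H)\sqrt P/Q$ is chosen to meet the power constraint.

Choose a basis $g_1,\dots,g_n$ of receiver $k$'s subspace, scaled so that integer blocks give integer coordinates. These coordinates are $O(Q)$. By (2), distinct functions $y_k$ give noiseless outputs at distance at least
$$c_2(H)\sqrt P\,Q^{-n/2-\varepsilon},$$
which tends to infinity with $P$.

For $P\ge P_0(H)$, the noise therefore reaches half this distance with probability below $\varepsilon/2$. At all other times the receiver recovers $y_k$, and hence $w_k$. By the law of large numbers, the outer codes correct all errors with probability tending to 1.

As $P\to\infty$, the ratio $T\log P/F$ tends to $(n+3\varepsilon)/(d(1-3\varepsilon))$. The cache fraction tends to $r/(d(1-3\varepsilon))$, and it is exactly $r/d$ in the uncoded case. Let $\varepsilon\to0$. ∎

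*Remark.* Lemma 1, and hence all our achievability results, also hold if $H$ is redrawn independently from a density at each channel use. Take $Q=\lfloor P^{1/2-\varepsilon}\rfloor$ and $\gamma=P^{\varepsilon/2}$. Combine two blocks as real and imaginary parts, and send them in $n$ successive uses, staying silent if the power would exceed $P$. The matrix $(g_i(H(\tau)))_{\tau,i\le n}$ is almost surely invertible. So the blocks are recovered with probability tending to 1 as $P\to\infty$, and the outer code corrects the failures.

**Lemma 2.** For any finite-dimensional $\mathbb Q$-subspace $U\subset\mathbb F$ and any $s$, there are nonzero $\lambda_1,\dots,\lambda_s\in\mathbb F$ such that the sum $\sum_i\lambda_iU$ is direct.

*Proof.* Write $U$ over a common denominator. Take $\lambda_i=h_{11}^{ie}$, where $e$ exceeds the degree of every numerator. ∎

We call such $\lambda_i$ *separators*. We always choose $U$ to contain every received term that they multiply.

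Let $\mathcal P_D(\theta)$ be the space of polynomials over $\mathbb Q$ of degree at most $D$ in a fixed list of variables $\theta$. Write $\Delta=\dim\mathcal P_D(\theta)$. A block $w$ will be the coefficient vector of a tuple of such polynomials. For fixed $e$, we have $\dim\mathcal P_{D+e}(\theta)\sim\Delta$ as $D\to\infty$.

**Example (the X-channel scheme [9, 10]).** A block consists of $M$ polynomials $u_j$ in $(K-1)M$ variables, and transmitter $j$ stores $u_j$. To serve receiver $k$, substitute the entries of $H$ outside row $k$ and multiply by a separator $\lambda_k$.

Receiver $k$ gets $\lambda_k\sum_jh_{kj}u_j$, which determines every $u_j$. Each other message occupies $\sim\Delta$ dimensions there. Hence
$$\delta^*(1/M)\le\delta_{\rm unc}(1/M)\le(M+K-1)/M.\tag{3}$$

Thus $\delta^*$ is finite and convex, and so continuous on $(1/M,1)$. Lemma 1 now gives the rule we use below:

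> If there are schemes with $r/d\to\mu\in(1/M,1)$ and $n/d\to\delta$, then $\delta^*(\mu)\le\delta$.

## 3. Caching the aggregate: proof of Theorem 1

The case $m=1$ is ordinary zero-forcing, and $m=M$ follows from (3). Let $2\le m\le M-1$, and first suppose that $K=M+1-m$.

**Placement.** Let $B$ be a $(K-1)\times m$ matrix of formal variables. A block is a vector $u(B)\in\mathcal P_D(B)^m$. Define
$$v(B)=\begin{pmatrix}u(B)\\ B\,u(B)\end{pmatrix}\in\mathcal P_{D+1}(B)^M .$$
Transmitter $j$ stores the coefficients of $v_j$, which are integer linear combinations of those of $u$. So $m$ transmitters store one stream each, and $K-1$ helpers store one aggregate each. We have $d=m\Delta$ and $r\sim\Delta$.

**Delivery.** Delete row $k$ of $H$ and write the result as $[H'_k\mid H''_k]$, where $H'_k$ has $m$ columns and $H''_k$ is square. Put
$$B_k=-(H''_k)^{-1}H'_k .$$
Let $u^{(k)}$ and $v^{(k)}$ belong to the file requested by receiver $k$. Transmitter $j$ sends
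$$x_j=\sum_k v_j^{(k)}(B_k).$$

**Neutralization.** We have
$$[H'_k\mid H''_k]\,v^{(k)}(B_k)=(H'_k+H''_kB_k)\,u^{(k)}(B_k)=0 .$$
So message $k$ vanishes at every other receiver.

**Decoding.** Split row $k$ of $H$ as $(h'\mid h'')$ and put $g=h'+h''B_k$. Then
$$y_k=\sum_{i=1}^m g_i\,u_i^{(k)}(B_k).$$
The change of variables $H\mapsto(H''_k,h'',B_k,g)$ is birational, with inverse given by $H'_k=-H''_kB_k$ and $h'=g-h''B_k$. The entries of $B_k$ and $g$ are therefore algebraically independent.

Hence $y_k$ determines $u^{(k)}$, and it lies in a space of dimension $n=m\Delta=d$. Since $r/d\to1/m$, we get $\delta^*(1/m)\le1$.

**General $K$.** Put $L=M+1-m$. If $K\le L$, use only $K+m-1$ of the transmitters.

If $K>L$, split each file into $L$ parts and place each part with the scheme for $L$ receivers. This placement does not depend on which receivers will be served. Deliver in $K$ rounds, one for each cyclic interval of $L$ receivers. Each receiver takes part in $L$ rounds and obtains a new part in each. Each round takes normalized time $1/L$, for a total of $K/L$. ∎

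## 4. The converse: proof of Theorem 2

We use the cut of [3], with side information added successively as in [1]. The caches are revealed before any channel output, and we never condition on unrequested files. This is what permits coding across files.

Fix $\ell\le\min(M,K)$, and an $H$ whose leading $\ell\times\ell$ block is invertible. Let the first $\ell$ receivers request the files $\mathcal A=\{1,\dots,\ell\}$. Let the others request a disjoint set $\mathcal B$ of $K-\ell$ files. Write $Y$ and $Y'$ for the output sequences of the two groups, and $Z$ and $Z'$ for their noises. Put $S=(S_{\ell+1},\dots,S_M)$.

Fano's inequality and the chain rule give
$$\begin{aligned}
KF-o(F)\le{}& I(W_{\mathcal A};Y)+I(W_{\mathcal B};S,Y,Y'\mid W_{\mathcal A})\\
={}& \big[I(W_{\mathcal A};Y)+I(W_{\mathcal B};Y\mid W_{\mathcal A},S)\big]\\
&+I(W_{\mathcal B};S\mid W_{\mathcal A})+I(W_{\mathcal B};Y'\mid W_{\mathcal A},S,Y).
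\end{aligned}$$
The bracket is at most $I(W_{\mathcal A},S,W_{\mathcal B};Y)\le\ell T\log P+O(T)$. Here and below, $O(T)$ has a constant depending only on $H$.

The caches $S$ determine the last $M-\ell$ inputs. Solving for the first $\ell$ inputs expresses $Y'$ as a function of $(S,Y)$ plus $Z'-\Gamma Z$, where the matrix $\Gamma$ depends only on $H$. The last term is therefore at most $h(Z'-\Gamma Z)-h(Z')=O(T)$. Thus
$$KF\le\ell T\log P+I(W_{\mathcal B};S\mid W_{\mathcal A})+O(T)+o(F).\tag{4}$$

For per-file placements, the mutual information in (4) is at most $(M-\ell)(K-\ell)\mu F+o(F)$. This recovers (1).

For arbitrary placements, that term is zero if $\ell=K$. For $\ell<K$ we use the averaging argument of Han's inequality. Let $\pi$ be a uniformly random ordering of the files outside $\mathcal A$, and put
$$\alpha_i=\mathbb E_\pi\, I\big(W_{\pi(i)};S\mid W_{\mathcal A},W_{\pi(1)},\dots,W_{\pi(i-1)}\big).$$
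The files are independent, so conditioning on a further file cannot decrease this mutual information. By symmetry, $\alpha_i$ is nondecreasing in $i$.

The sum of all $N-\ell$ terms $\alpha_i$ is at most the entropy of $S$, hence at most $(M-\ell)\mu NF+o(F)$. Summing the first $K-\ell$ terms shows that some $\mathcal B$ satisfies
$$I(W_{\mathcal B};S\mid W_{\mathcal A})\le\frac{K-\ell}{N-\ell}(M-\ell)\mu NF+o(F)\le(K-\ell)(M-\ell)\mu'F+o(F).$$
Insert this in (4), divide by $F$, and let $F\to\infty$ and then $P\to\infty$. ∎

## 5. Proof of Theorem 3

**(a)** The upper bound is Theorem 1 with $m=\lceil1/\mu\rceil$.

For the lower bound, put $s=\lceil\frac1{2\mu}-\frac12\rceil$. Then $0\le s\le K-1$ and $s\mu\le1$. Applying (1) with $\ell=K-s$ gives
$$K-\mathrm{DoF}\ge\frac{K(s-s^2\mu)}{K-s^2\mu}\ge s-s^2\mu=\frac1{4\mu}-\mu\Big(s-\frac1{2\mu}\Big)^2\ge\frac1{4\mu}-\frac\mu4 .$$

**(b)** We always have $\delta^*\ge\Lambda_K=1$. Theorem 1 with $m=M-K+1$ gives sufficiency. For smaller $\mu$ we have $\Lambda_{K-1}(\mu)>1$.

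For uncoded placement, storing each bit at $K$ transmitters permits zero-forcing. Conversely, suppose $\delta_{\rm unc}(\mu)=1$. By relabelling, (4) with $\ell=K-1$ applies to every file and every set of $M-K+1$ transmitters. Its mutual information term counts the bits of that file stored in that set.

Hence there are placements in which every such set misses an arbitrarily small fraction of every file. A bit stored fewer than $K$ times is missed by at least one of these finitely many sets. So all but an arbitrarily small fraction of the bits are stored at least $K$ times, and $M\mu\ge K$.

**(c)** By (3) and Theorem 1, the line $\Lambda_1=2-(M-1)\mu$ is attained at $\mu=1/M$ and at $\mu=1/(M-1)$, where it equals 1. Convexity, monotonicity and (1) finish the proof.

**(d)** Take $m=\lceil1/\mu\rceil$, so that $m-1<M/t$. Since $\Lambda\ge K/\min(M,K)$, Theorem 1 gives
$$\frac{\delta^*}{\Lambda}\le \frac{M}{M+1-m}\le \frac t{t-1}.$$

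Now let $\kappa=3/2$ if $M\ge K$, and $\kappa=(1+\sqrt5)/2$ otherwise. If $M<K$ and $M-1\le(\kappa-1)K$, then (3) gives $\delta^*\le\kappa K/M\le\kappa\Lambda$.

In the remaining cases put $\ell=\lceil K/\kappa\rceil$. We claim that $\ell\le\min(M,K)$ and
$$\kappa(M+K-\ell)\ge M+K-1.\tag{5}$$

- If $M\ge K$, then $\ell\le K$, and (5) follows from $3\ell\le2K+2\le M+K+2$.
- If $M<K$, then $K/\kappa=(\kappa-1)K<M-1$, so $\ell<M$. Since $\kappa\ell\le K+\kappa$, the left side of (5) minus the right side is at least $(\kappa-1)(M-1)-(2-\kappa)K$. This is nonnegative because $(\kappa-1)^2=2-\kappa$.

Since $\Lambda_\ell(1/M)=(M+K-\ell)/M$, inequalities (3) and (5) give $\delta^*\le\kappa\Lambda_\ell$ at $\mu=1/M$.

At $\mu_0=1/(M+1-\ell)$ we have $\Lambda_\ell\ge1$, and Theorem 1 gives $\delta^*\le K/\ell\le\kappa$. By convexity, $\delta^*\le\kappa\Lambda_\ell$ on $[1/M,\mu_0]$. For $\mu\ge\mu_0$, we have $\delta^*\le\kappa\le\kappa\Lambda$. ∎

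## 6. Exact tradeoffs: proof of Theorem 4

The lower bounds are $\Lambda_{K-1}$ and $\Lambda_1$. They are attained at $\mu=1$ by zero-forcing and at $\mu=1/3$ by (3), respectively. By convexity, it remains to attain them at $\mu=1/2$ and $\mu=3/8$.

### 6.1 The point μ = 1/2

For $K=2$ use (3). Let $K\ge3$ and $G=H^{-1}$. The entries of $G$ are algebraically independent. For $k\ne i$ put
$$\rho^{ki}=\frac{G_{1i}}{G_{1k}},\qquad \beta_j^{ki}=\frac{G_{ji}}{G_{jk}}-\rho^{ki},$$
so that $\beta_1^{ki}=0$.

Fix $i$. The ratios $G_{ji}/G_{jk}$, over all $j$ and all $k\ne i$, are algebraically independent. Hence so are the $\rho^{ki}$ together with the entries of the $(K-1)\times(K-1)$ array $\beta^i=(\beta_j^{ki})_{j\ge2,\,k\ne i}$.

**Placement.** Take formal variables $b=(b_{jl})$ with $2\le j\le K$ and $1\le l\le K-1$, and set $b_{11}=0$. A block consists of $K-1$ pairs $(a,z)\in\mathcal P_D(b)^2$. For each pair, transmitter $j$ stores $a+b_{j1}z$.

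**Delivery.** Label the pairs requested by receiver $k$ by the indices $i\ne k$. In pair $i$, substitute $\beta^i$ for $b$, ordering the columns so that $b_{j1}\mapsto\beta_j^{ki}$. Call the result $(a_{ki},z_{ki})$. With separators $\lambda_i$, send
$$x_j=\sum_k\sum_{i\ne k}\lambda_i\,G_{jk}\,(a_{ki}+\beta_j^{ki}z_{ki}).$$
We have $G_{jk}(a+\beta_j^{ki}z)=G_{jk}(a-\rho^{ki}z)+G_{ji}z$. Since $HG=I$,
$$y_k=\sum_{i\ne k}\lambda_i\,(a_{ki}-\rho^{ki}z_{ki})+\lambda_k\sum_{k'\ne k}z_{k'k}.$$

Each $\rho^{ki}$ is transcendental over $\mathbb Q(\beta^i)$, so $y_k$ determines all the desired pairs. All the interference lies in the single space $\lambda_k\mathcal P_D(\beta^k)$. Thus
$$(d,r,n)\sim(2K-2,\;K-1,\;2K-1)\,\Delta,$$
and $\delta^*(1/2)\le(2K-1)/(2K-2)=\Lambda_{K-1}(1/2)$.

### 6.2 The point μ = 3/8 for M = K = 3

The six ratios $c_j=h_{1j}/h_{3j}$ and $p_j=h_{3j}/h_{2j}$ are algebraically independent. Put $e_j=c_j-c_3$ and $b_j=p_j-p_3$, and let $\theta=(e_1,e_2,c_3,b_1,b_2)$. Then $p_3$ is transcendental over $\mathbb Q(\theta)$. During placement, $\theta$ is treated as five formal variables.

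A block consists of $u_1,u_2,u_3,\xi_1,\xi_2\in\mathcal P_D(\theta)$, where $\xi_1$ and $\xi_2$ contain only even powers of $e_1$. Let $\xi_3=-\xi_1-\xi_2$ be their negated aggregate. Transmitter $j$ stores $u_j$ and $\xi_j$. So $d\sim4\Delta$ and $r\sim\frac32\Delta$.

Take the $u_j$ from receiver 2's file and the $\xi_j$ from receiver 1's file. Sending $x_j=(u_j+p_j\xi_j)/h_{3j}$ gives
$$\begin{aligned}
y_1&=\Big[\sum_jc_ju_j+c_1b_1\xi_1+c_2b_2\xi_2\Big]+p_3\,(e_1\xi_1+e_2\xi_2),\\
y_2&=\sum_j\frac{u_j}{p_3+b_j},\\
y_3&=\sum_ju_j+b_1\xi_1+b_2\xi_2 .
\end{aligned}$$

Receiver 1 reads off the coefficient of $p_3$, and separates $\xi_1$ from $\xi_2$ by the parity of the power of $e_1$. Receiver 2 recovers the $u_j$, because its three terms have distinct poles in $p_3$.

The bracket and $y_3$ lie in $\mathcal P_{D+2}(\theta)$. The three outputs therefore lie in spaces of dimensions $\sim2\Delta$, $3\Delta$ and $\Delta$.

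Superpose the three cyclic rotations of the receivers' roles, using separators. Every receiver then obtains its whole block, and $n\sim6\Delta$. Hence $\delta^*(3/8)\le3/2=\Lambda_1(3/8)$. ∎

## 7. Uncoded placement: proof of Theorem 5

**Proposition.** Let $M=K$. Let $a,b,p$ be positive integers with $a\le b\le K$ and $ap\ge K$, and put $n_s=\binom Ks p^{K-s}$. Then
$$\delta_{\rm unc}(b/K)\le1+\frac{n_{a-1}}{n_a+\dots+n_b},$$
with each bit stored at no more than $b$ transmitters.

*Proof.* We construct a virtual channel that supports successive pre-cancellation, and then realize it on the true channel.

**Step 1: the virtual channel.** Let $\Sigma=\{0,\dots,p\}^K$ be a set of *states*. Put $\mathcal T(\sigma)=\{j:\sigma_j=0\}$, and call $|\mathcal T(\sigma)|$ the *level* of $\sigma$. There are $n_s$ states of level $s$. Write $\sigma^{j\to i}$ for $\sigma$ with coordinate $j$ replaced by $i$.

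Choose vectors $v_{j,i}\in\mathbb Z^K$, for $1\le j\le K$ and $1\le i\le p$, any $K$ of which are linearly independent. Vandermonde vectors will do. Let $R=\mathbb Q[H]$, and define operators on $R^\Sigma$ by
$$(J_{kj}u)(\sigma)=\mathbf 1[\sigma_j=0]\,\sum_{i=1}^p v_{j,i}(k)\,u(\sigma^{j\to i}).$$
These operators commute. Those with different $j$ act on different coordinates, and any product of two with the same $j$ is zero.

The virtual channel has inputs $\tilde x_j\in R^\Sigma$ and outputs $\tilde y_k=\sum_j(h_{kj}+J_{kj})\tilde x_j$. In vector form,
$$\tilde y(\sigma)=H\tilde x(\sigma)+\sum_{j\in\mathcal T(\sigma)}\sum_{i=1}^p v_{j,i}\,\tilde x_j(\sigma^{j\to i}).\tag{6}$$

Call the inputs in the double sum the *controls* of $\sigma$. An input $\tilde x_j(\tau)$ with $\tau_j\neq0$ is a control of exactly one state, namely $\tau^{j\to0}$, and $\mathcal T(\tau^{j\to0})=\mathcal T(\tau)\cup\{j\}$.

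**Step 2: cumulative sharing and pre-cancellation.** Call the states of levels $a,\dots,b$ *data states*. A block consists of one polynomial in $\mathcal P_D(H)$ for each data state $\sigma$. Its coefficients are stored, uncoded, at the transmitters in $\mathcal T(\sigma)$. By symmetry, $r/d\le b/K$.

Let $w(\sigma)\in R^K$ collect the polynomials requested by the $K$ receivers in state $\sigma$. Set to zero every input that is not a control of a data state.

Process the data states in order of decreasing level. When $\sigma$ is reached, $\tilde x(\sigma)$ is already determined, because each entry is zero or a control of a state one level higher. The vectors $v_{j,i}$ in (6) span $\mathbb Q^K$, because there are at least $ap\ge K$ of them.

Choose the controls of $\sigma$ by applying a fixed rational right inverse of the matrix of these vectors to $w(\sigma)-H\tilde x(\sigma)$. Then $\tilde y(\sigma)=w(\sigma)$.

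By induction, the controls of $\sigma$ have degree at most $D+b-|\mathcal T(\sigma)|$, and they are linear functions of only those $w(\sigma')$ with
$$\mathcal T(\sigma')\supseteq\mathcal T(\sigma).$$
Every transmitter in $\mathcal T(\sigma)$ stores all of these. So each transmitter can compute its own input.

At levels above $b$ or below $a-1$, both terms of (6) vanish. Hence $\tilde y_k$ is supported on levels $a-1,\dots,b$. It has degree at most $D+K$, and it contains receiver $k$'s block.

**Step 3: realization on the true channel.** Define a $\mathbb Q$-linear map $\Psi:R^\Sigma\to R^\Sigma$ by
$$\Psi\Big(\prod_{k,j}h_{kj}^{\alpha_{kj}}\;z\Big)=\prod_{k,j}(h_{kj}-J_{kj})^{\alpha_{kj}}\;z,\qquad z\in\mathbb Q^\Sigma .$$
Since the operators commute, $\Psi(h_{kj}u)=(h_{kj}-J_{kj})\Psi(u)$ and $\Psi(J_{kj}u)=J_{kj}\Psi(u)$. Adding these gives
$$\Psi\big((h_{kj}+J_{kj})u\big)=h_{kj}\Psi(u).\tag{7}$$
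For $u\ne0$, the difference $\Psi(u)-u$ has lower degree than $u$. So $\Psi$ is injective and preserves degree.

Take separators $(\lambda_\sigma)_{\sigma\in\Sigma}$ for $\mathcal P_{D+K}(H)$, and put
$$E(u)=\sum_\sigma\lambda_\sigma\,\Psi(u)(\sigma)\in\mathbb F .$$
The map $E$ is $\mathbb Q$-linear, and it is injective on vectors of degree at most $D+K$.

Let transmitter $j$ send $x_j=E(\tilde x_j)$. By (7), the true output is $y_k=E(\tilde y_k)$. This is an uncoded scheme with
$$d=(n_a+\dots+n_b)\Delta,\qquad n\sim(n_{a-1}+\dots+n_b)\Delta .$$
Apply Lemma 1 and let $D\to\infty$. ∎

*Proof of Theorem 5.* Note that $n_s/n_{s-1}=(K-s+1)/(sp)$. The choice $(a,b,p)=(1,2,K)$ gives delivery time $(5K-1)/(3K-1)$, which is the second claim.

For the first claim, put $q=\lceil\sqrt t/2\rceil$, $b=t$, $a=t-q+1$ and $p=\lceil K/a\rceil$. Then $q\le\sqrt t$, $q-1\le\sqrt t/2$ and $a\ge t/2$. For $s=a+i$ with $0\le i<q$,
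$$\frac{n_s}{n_{s-1}}\ge\frac as\cdot\frac{K-s+1}{K+a-1}\ge\Big(1-\frac ia\Big)\Big(1-\frac{2t}K\Big).$$
Multiplying these bounds gives, for $a\le s\le b$,
$$\frac{n_s}{n_{a-1}}\ge1-\frac{q(q-1)}{2a}-\frac{2tq}{K}\ge1-\frac12-\frac14=\frac14 .$$
The Proposition now yields $\delta_{\rm unc}(t/K)\le1+4/q\le1+8/\sqrt t$. ∎

## 8. What remains open

Theorem 3(a) determines the order of the loss, but places its leading constant only between $1/4$ and $1$. In the $3\times3$ case, the interval $3/8<\mu<1/2$ remains open.

El Gamal, Annapureddy and Veeravalli [14] proved that assigning each *whole* message to two transmitters leaves the limiting DoF per user at $1/2$. Theorem 5 shows that this barrier disappears when different parts of a message may use different transmitters. It does not answer their question for whole messages assigned to three or more transmitters.

Like other asymptotic alignment results, these are high-SNR limits, and the constructions use very large blocks.
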